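\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ba}{\mathbf a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotic symmetry for parabolic $p$-Laplace problems]
{Asymptotic symmetry of solutions to nonautonomous parabolic $p$-Laplace problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded nonnegative solutions of $u_t-\Delta_pu=f(t,u)$, with $f$ Lipschitz in $u$ and measurable in $t$, in symmetric bounded domains and in $\R^N$. For every $1<p<2$ we prove that global solutions are asymptotically symmetric and that ancient solutions are symmetric at all times. The corresponding statements fail for $p>2$, but we recover symmetry in balls and other strictly convex symmetric domains when the source is uniformly positive. The singular case rests on a comparison principle and on the fact that a positive solution has no critical points in a cap where it is monotone.
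\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results.}

Let $N\ge2$ and $p>1$. We deal with continuous local weak solutions of
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta_pu=f(t,u)&\text{in }\Omega\times I,\\
0\le u\le M&\text{in }\Omega\times I,\\
u=0&\text{on }\partial\Omega\times I.
\end{cases}
\end{equation}
Points of $\R^N$ are written $x=(x',y)$, with $y=x_N$. The standing hypotheses are:
\begin{itemize}
\item[$(H_1)$] either $\Omega$ is a bounded domain, symmetric about $\{y=0\}$ and convex in the $y$-direction, or $\Omega=\R^N$;
\item[$(H_2)$] $f:\R\times[0,M]\to\R$ is measurable in $t$, $|f|\le L$ and $|f(t,s)-f(t,s')|\le L|s-s'|$;
\item[$(H_3)$] for each $s>0$ there is a compact set $K_s\subset\Omega$ such that $u<s$ in $(\Omega\setminus K_s)\times I$.
\end{itemize}
No regularity of $\partial\Omega$ is assumed, and $(H_3)$ is the meaning we give to the boundary condition. In a bounded Lipschitz domain it holds, after a shift in time, for all bounded solutions with zero trace \cite[Chapters III--IV]{DiB}. In $\R^N$ it says that $u$ decays at infinity uniformly in time.

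The solution is \emph{global} if $I=(0,\infty)$ and \emph{ancient} if $I=(-\infty,0)$. The \emph{profiles} of a global solution are the elements of its $\omega$-limit set, that is, the uniform limits of $u(\cdot,t_n)$ with $t_n\to\infty$. The \emph{profiles} of an ancient solution are all the functions $u(\cdot,t)$, $t<0$.

We ask whether the profiles inherit the symmetry of $\Omega$. For uniformly parabolic equations this counterpart of the elliptic theorems of \cite{BN,GNN,S} is well understood. Periodic solutions were treated in \cite{DH} and asymptotic symmetry was obtained in \cite{Ba,BS,HP}. The general results are due to Pol\'a\v cik, in bounded domains \cite{P3} and in $\R^N$ \cite{P1,P2}. For nonlocal and mixed operators see \cite{CWNH,CS,JW,W}.

For the $p$-Laplacian there is an extensive stationary theory \cite{Da,DP,DPR,DS1,SZ}. Montoro, Sciunzi and Squassina \cite{MSS} proved asymptotic symmetry for \emph{autonomous} problems, where the limit profiles are stationary and the elliptic theory applies. No such reduction is available when $f$ depends on $t$. To our knowledge the question has then remained open for every $p\ne2$, even for time-periodic solutions in a ball.

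Our first result answers it in the whole singular range.

\begin{theorem}\label{Tbdd}
Let $1<p<2$, let $\Omega$ be bounded and let $u$ be a global or ancient solution of \eqref{P}, under $(H_1)$--$(H_3)$. Assume one of the following:
\begin{itemize}
\item[a)] $f(t,0)\ge0$ for all $t$;
\item[b)] $u>0$ and $\liminf_{|t|\to\infty}u(x,t)>0$ for every $x\in\Omega$.
\end{itemize}
Then every profile $\phi$ of $u$ satisfies $\phi(x',y)=\phi(x',-y)$. Moreover, either $\phi\equiv0$, or $\phi>0$ and
\[
\frac{\partial\phi}{\partial y}>0\quad\text{in }\Omega\cap\{y<0\}.
\]
\end{theorem}

\begin{corollary}\label{Cball}
If in Theorem \ref{Tbdd} the domain is a ball centred at the origin, then ancient solutions, and in particular time-periodic ones, are radial at all times. Global solutions satisfy
\[
\lim_{t\to\infty}\ \sup_{|x|=|\tilde x|}|u(x,t)-u(\tilde x,t)|=0.
\]
\end{corollary}

In $\R^N$ the centre of symmetry is not prescribed, and one must show that it does not drift. As in \cite{P1,P2}, we assume that the zero solution is stable:
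\begin{itemize}
\item[$(H_4)$] $f(t,0)=0$, and there are $\gamma>0$ and $s_0\in(0,M]$ such that $s\mapsto f(t,s)+\gamma s$ is nonincreasing in $[0,s_0]$ for all $t$.
\end{itemize}

\begin{theorem}\label{Tspace}
Let $1<p<2$, let $\Omega=\R^N$ and let $u$ be a global or ancient solution of \eqref{P}, under $(H_2)$--$(H_4)$. Then there is a single point $\xi\in\R^N$ about which all profiles of $u$ are radially symmetric. Each profile is either identically zero, or positive with negative radial derivative in $\R^N\setminus\{\xi\}$.
\end{theorem}

Both theorems fail for every $p>2$, because of the familiar compactly supported equilibria. Indeed, let $k=\frac p{p-2}$, $p'=\frac p{p-1}$ and $\phi=[(1-|x|^{p'})^+]^k$. Then
\[
-\Delta_p\phi=(kp')^{p-1}\Big[\big(N+(k+1)p'\big)\phi^{1+1/k}-(k+1)p'\phi\Big],
\]
and this nonlinearity satisfies $(H_2)$ and $(H_4)$. An off-centre translate of $\phi$ in a large ball is not even, and the sum of two distant translates in $\R^N$ is not radial. As in the stationary case \cite{DS1}, a positive source restores symmetry.

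\begin{theorem}\label{Tdeg}
Let $p>2$, let $\Omega$ be bounded and let $u$ be a global or ancient solution of \eqref{P}, under $(H_1)$--$(H_3)$. Assume that $f\ge f_0$ for a constant $f_0>0$, and that $\partial\Omega$ contains no segment parallel to the $y$-axis. Then every profile of $u$ is positive, even in $y$ and nondecreasing in $y$ in $\Omega\cap\{y<0\}$. In a ball the conclusions of Corollary \ref{Cball} hold.
\end{theorem}

\begin{remark}
When $f(t,0)$ may be negative, condition b) is stronger than the hypothesis of \cite{P3} for uniformly parabolic equations, where one positive limit profile suffices. We do not obtain that refinement. Theorem \ref{Tdeg} does not cover sources that vanish at $u=0$.
\end{remark}

The proofs use moving planes. The obstacle is the lack of a strong comparison principle at critical points. The elliptic principles of \cite{DS2,Le} require a source of one sign, while here the source is $f-u_t$.

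We start from the idea by which Farina, Montoro, Riey and Sciunzi \cite{FMRS} avoided the strong comparison principle for elliptic problems in half-spaces; in bounded domains it goes back to \cite{Da,DP}. The set where comparison fails is split into a narrow part and a part where the gradients are small. For $p<2$ both parts have a small weighted Poincar\'e constant. The following is a parabolic form of their comparison principle, which needs no bound on the gradients. We say that $u\le v$ on $\partial S$ if, for every $\sigma>0$ and every $[t_1,t_2]\subset I$, the set $\{u-v\ge\sigma\}\cap(S\times[t_1,t_2])$ is compact.

\begin{theorem}\label{Tcomp}
Let $1<p<2$, assume $(H_2)$ and let $S\subset\R^N$ be open with $|S|\le V$. There are $\tau_0,\eps_0>0$, depending only on $N,p,L,M,V$, with the following property. Let $u,v:S\times I\to[0,M]$ solve the equation in \eqref{P}, with $u\le v$ on $\partial S$. Suppose that for each $t\in[t_1,t_2]\subset I$
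\[
\{x\in S:u(x,t)>v(x,t)\}=A_t\cup B_t,\qquad |A_t|\le\tau_0,\qquad |\n u|+|\n v|\le\eps_0\ \text{ in }B_t.
\]
Then, with $C=C(L)$,
\begin{equation}\label{decay}
\int_S[(u-v)^+]^2(x,t_2)\,dx\le Ce^{-(t_2-t_1)}\int_S[(u-v)^+]^2(x,t_1)\,dx.
\end{equation}
\end{theorem}

One must still exclude regions where a solution coincides with its reflection. In \cite{FMRS} this is done by integrating the equation over the region, using $f>0$. We adapt that argument to prove Theorem \ref{Tdeg}.

For sign-changing $f$ we use the splitting a second time, and this is the main new step. We apply it at each stage of a De Giorgi iteration to the derivatives of $u$ along rotations about distant axes. It shows that monotonicity in one direction implies monotonicity in a cone of directions. Then $u_y$ satisfies an equation of fast diffusion type and cannot vanish (Theorem \ref{Tcrit}). Nearby directions were used for a similar purpose in \cite{DP}, where they are provided by the smoothness of the domain.

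The paper is arranged as follows.
\begin{itemize}
\item[i)] Section \ref{Scomp} collects the tools and proves Theorem \ref{Tcomp} and a variant for $p>2$.
\item[ii)] Section \ref{Scrit} excludes critical points from the monotonicity regions.
\item[iii)] Section \ref{Sloc} localizes the set where a solution exceeds its reflection.
\item[iv)] Section \ref{Sbdd} proves Theorems \ref{Tbdd} and \ref{Tdeg} and Corollary \ref{Cball}.
\item[v)] Section \ref{Sspace} proves Theorem \ref{Tspace}.
\end{itemize}

\section{The comparison principle: Proof of Theorem \ref{Tcomp}}\label{Scomp}

Put $\ba(\xi)=|\xi|^{p-2}\xi$. For all $p>1$ one has (see \cite[Lemma 2.1]{Da})
\begin{equation}\label{vec}
\begin{split}
(\ba(\xi)-\ba(\xi'))\cdot(\xi-\xi')&\ge c_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|\ba(\xi)-\ba(\xi')|&\le C_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,
\end{split}
\end{equation}
the right-hand sides being read as $0$ when $\xi=\xi'=0$.

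\medskip\noindent{\sc Notation.} The symbol $\n$ is the spatial gradient, $\cB_\varrho$ is the ball of radius $\varrho$ about the origin, and $c,C$ are positive constants that may change between occurrences. We write $r=|\n u|$ and
\[
\Sigma_\lambda=\Omega\cap\{y<\lambda\},\qquad x^\lambda=(x',2\lambda-y),\qquad u_\lambda(x,t)=u(x^\lambda,t).
\]

We shall use five known facts.

\smallskip\noindent\textbf{(R1)} \emph{Regularity.} If $u$ is a bounded weak solution of $u_t-\Delta_pu=g\in L^\infty$, then $u$ and $\n u$ are locally H\"older continuous. Their H\"older norms depend only on $N,p,\|u\|_\infty,\|g\|_\infty$ and the distance to the parabolic boundary. See \cite[Chapters VIII--IX]{DiB} and, for the whole range $1<p<2$, \cite{Ch} and \cite[Theorem 1.1]{AR}. The last estimate is stated for continuous $g$; it involves only $\|g\|_\infty$ and so extends by approximation.

\smallskip\noindent\textbf{(R2)} \emph{Second derivatives} \cite[Theorem 2.1]{CM}. If $v\in W^{1,p}(\cB_{2\varrho})$ and $\Delta_pv\in L^2(\cB_{2\varrho})$, then
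\[
\|\ba(\n v)\|_{W^{1,2}(\cB_\varrho)}\le C(N,p,\varrho)\big(\|\Delta_pv\|_{L^2(\cB_{2\varrho})}+\|\ba(\n v)\|_{L^1(\cB_{2\varrho})}\big).
\]

\smallskip\noindent\textbf{(R3)} \emph{Expansion of positivity} \cite[Chapter 4, Propositions 5.1 and 7.2]{DGV}. Let $v\ge0$ be a continuous weak supersolution in $D\times I$ of
\[
v_t=\dv(b\,\ba(\n v)),\quad 1<p<2,\qquad\text{or of}\qquad v_t=\dv(\mathbf B\n v^m),\quad 0<m<1.
\]
Here $b(x,t)$ lies between two positive constants, $\mathbf B(x,t)$ is measurable, bounded and uniformly elliptic, and in the second case $\n v^m\in L^2_{loc}$. There are structural constants $\eta,\delta,C>0$ with the following property. If $v(\cdot,t)>k>0$ in a cube $Q$ of edge $\varrho$, then $v(\cdot,t+\theta)\ge\eta k$ in $2Q$, where $\theta=\delta k^{2-p}\varrho^p$, respectively $\theta=\delta k^{1-m}\varrho^2$, provided $16Q\times[t-C\theta,t+C\theta]\subset D\times I$.

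Since $\theta\to0$ as $k\to0$ and $v$ is continuous, positivity of $v(\cdot,t)$ in $\overline Q$ implies positivity in $2Q$ at the same time $t$, whenever $16Q\subset D$. Hence, \emph{if $D$ is connected, each $v(\cdot,t)$ is either positive or identically zero.}

\smallskip\noindent\textbf{(R4)} \emph{Linearization off the critical set.} Let $u$ solve the equation in \eqref{P} and let the vector field $X$ generate a group of rigid motions. Difference quotients along the group and Caccioppoli's inequality show that in $\{\n u\ne0\}$ the function $z=X\cdot\n u$ has $\n z\in L^2_{loc}$ and satisfies
\begin{equation}\label{lin}
z_t=\dv(\mathbf A\n z)+c(x,t)z,\qquad \mathbf A=D\ba(\n u),\quad |c|\le L.
\end{equation}
The eigenvalues of $\mathbf A$ are $r^{p-2}$ and $(p-1)r^{p-2}$. The difference of two solutions satisfies a uniformly parabolic equation of the same form near any point where their gradients are equal and nonzero. By Harnack's inequality \cite{Tr}, a nonnegative solution of such an equation that vanishes at $(x_0,t_0)$ vanishes at $(x,t_0)$ for all $x$ near $x_0$.

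\smallskip\noindent\textbf{(R5)} \emph{Iteration} \cite[Chapter I, Lemma 4.1]{DiB}. Let $C,b>1$ and $\beta>0$. If $a_j\ge0$, $a_{j+1}\le Cb^ja_j^{1+\beta}$ and $a_0\le C^{-1/\beta}b^{-1/\beta^2}$, then $a_j\to0$.

\medskip
All our energy estimates come from one identity.

\begin{lemma}\label{Lchain}
Let $u$ solve the equation in \eqref{P} in an open set $O\subset\R^{N+1}$. Let $z\in C(O)$ satisfy $z_t=\dv J+h$, with $\n z,J,h\in L^2_{loc}(O)$. Let $\Phi\in C^{1,1}_{loc}(\R)$ and let $\Theta(x,t,s)$ be smooth. Assume that the points of $O$ at which $t_1\le t\le t_2$, $z\in\supp\Phi$ and $(x,t,u)\in\supp\Theta$ form a compact set. Then, with $\Theta$ and its derivatives evaluated at $(x,t,u)$ and $\Phi,\Phi'$ at $z$,
\begin{equation}\label{chain}
\Big[\int\Theta\Phi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big((\Theta_t+\Theta_sf)\Phi+\Theta\Phi'h-\ba(\n u)\cdot\n(\Theta_s\Phi)-J\cdot\n(\Theta\Phi')\Big).
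\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(O)$ equal to $1$ near the compact set, and let $u_\eta,z_\eta$ be space-time mollifications. Differentiate $\int\chi\,\Theta(x,t,u_\eta)\Phi(z_\eta)\,dx$, insert the mollified equations and integrate by parts. As $\eta\to0$, on $\supp\chi$ the functions $u_\eta,\n u_\eta,z_\eta$ converge uniformly, $\n z_\eta$ and the mollified fluxes and sources converge in $L^2$, and $\n\Phi'(z_\eta)$ converges weakly in $L^2$. In the limit the terms with derivatives of $\chi$ vanish.
\end{proof}

Suppose in addition that $h\le Lz$ in $\{z>0\}$ and that $\Theta=\Theta(t,s)\ge0$. With $w=z^+$ and $\Phi=w^2$ we obtain, in integrated form,
\begin{equation}\label{E}
\begin{split}
\frac d{dt}\int\Theta w^2+2\int\Theta\,J\cdot\n w\le{}&\int(\Theta_t+\Theta_sf+2L\Theta-\Theta_{ss}r^p)w^2\\
&+2\int|\Theta_s|\,w\,\big(r^{p-1}|\n w|+r|J|\big).
\end{split}
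\end{equation}

For two solutions $u,v$ in $S\times I$ with $u\le v$ on $\partial S$, and for $\sigma>0$, this applies to
\begin{equation}\label{zw}
z=u-v-\sigma e^{L(t-t_1)},\qquad J=\ba(\n u)-\ba(\n v).
\end{equation}
Taking $\Theta=1$ and any $\sigma>\sup_S(u-v)^+(\cdot,t_1)$, Gronwall's lemma gives
\begin{equation}\label{sup}
\sup_S(u-v)^+(\cdot,t)\le e^{L(t-t_1)}\sup_S(u-v)^+(\cdot,t_1),\qquad t\ge t_1.
\end{equation}
This holds for all $p>1$ and all open $S$, and also if $v$ is a supersolution depending only on $t$.

In the setting of \eqref{zw} we write $R=|\n u|+|\n v|$. Since $R\le2r+|\n w|$ in $\{w>0\}$, at each point of this set
\begin{equation}\label{alt}
R\le4r\qquad\text{or}\qquad R\le2|\n w|.
\end{equation}

The next lemma is a version of the weighted Poincar\'e inequalities of \cite{Da} and \cite[Lemma 2.2]{FMRS}. Its last term takes the place of an upper bound on $R$.

\begin{lemma}[Poincar\'e type inequality]\label{Lpoin}
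Let $1<p<2$, let $g\in W^{1,2}(\R^N)$ have compact support, and let $R\ge0$ be measurable with $\n g=0$ a.e. in $\{R=0\}$. Assume that $\{g\ne0\}=A\cup B$, with $|A|\le\tau$, $|A\cup B|\le V$ and $R\le\eps$ in $B$. Then
\[
\int g^2\le C(N,V)\,\big(\eps^{2-p}+\tau^{\frac{p-1}N}\big)\int\big(R^{p-2}|\n g|^2+R^pg^2\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\eps^{2-p}+\tau^{(p-1)/N}$ and
\[
\mathcal I=\int|\n g^2|,\qquad \mathcal D=\int R^{p-2}|\n g|^2,\qquad \mathcal P=\int R^pg^2.
\]
The Sobolev inequality in $W^{1,1}$ gives $\int_Fg^2\le C|F|^{1/N}\mathcal I$ for every measurable $F$. In $B$ we have $R^{2-p}\le\eps^{2-p}$. In $A$ we use $R^{2-p}\le G^{2-p}+G^{2-2p}R^p$ with $G=\tau^{-1/N}$. Therefore
\[
\mathcal I^2\le4\mathcal D\int R^{2-p}g^2\le C\mathcal D\,(\kappa\mathcal I+\kappa^2\mathcal P).
\]
Hence $\mathcal I\le C\kappa(\mathcal D+\mathcal P)$, and $\int g^2\le CV^{1/N}\mathcal I$.
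\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Tcomp}}]
Let $w=z^+$, with $z$ as in \eqref{zw}, and set
\[
E(t)=\int_Sw^2,\qquad \mathcal D(t)=\int_SR^{p-2}|\n w|^2,\qquad \mathcal P(t)=\int_SR^pw^2.
\]
These are bounded on $[t_1,t_2]$, since $w$ has compact support there. Consider a subinterval of length one, which we call $[0,1]$. The constants below depend only on $N,p,L,M,V$. By \eqref{E} with $\Theta=1$ and \eqref{vec},
\begin{equation}\label{e1}
E(t)\le e^{2L(t-s)}E(s)\quad(s\le t),\qquad \int_0^1\mathcal D\le CE(0).
\end{equation}
Next take $\Theta=s^2$. In $\{w>0\}$ we have $r^{p-1}|\n w|+r|J|\le CR^{p-1}|\n w|$, so
\[
\int_0^1\!\!\int_Sr^pw^2\le CE(0)+C\Big(\int_0^1\mathcal P\Big)^{1/2}\Big(\int_0^1\mathcal D\Big)^{1/2}.
\]
By \eqref{alt}, $\mathcal P\le16\int_Sr^pw^2+4M^2\mathcal D$. Young's inequality and \eqref{e1} then give $\int_0^1\mathcal P\le CE(0)$. Lemma \ref{Lpoin}, applied at each time, yields
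\[
e^{-2L}E(1)\le\int_0^1E\le C\big(\eps_0^{2-p}+\tau_0^{\frac{p-1}N}\big)E(0).
\]
For small $\tau_0,\eps_0$ we get $E(1)\le e^{-1}E(0)$. We iterate, use \eqref{e1} on the remaining interval of length less than one, and let $\sigma\to0$.
\end{proof}

For $p>2$ a small gradient gives no coercivity. When $f$ is positive, a weight that decreases in $u$ supplies the missing damping.

\begin{proposition}\label{Pdeg}
Under the assumptions of Theorem \ref{Tdeg} there are $\tau_0,C>0$ with the following property. Let $\lambda\le0$ and $[t_1,t_2]\subset I\cap\{|t|\ge1\}$. If $|\{x\in\Sigma_\lambda:u>u_\lambda\}|\le\tau_0$ for all $t\in[t_1,t_2]$, then \eqref{decay} holds with $S=\Sigma_\lambda$ and $v=u_\lambda$.
\end{proposition}

\begin{proof}
By $(H_1)$ and $(H_3)$, $u_\lambda$ is a solution in $\Sigma_\lambda\times I$ and $u\le u_\lambda$ on $\partial\Sigma_\lambda$. We use \eqref{E} and \eqref{zw} with
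\[
\Theta=e^{-g(s)},\qquad g(0)=0,\qquad g'(s)=k+e^{-bs},\qquad k=\frac{2L+2}{f_0},
\]
where $b>0$ is chosen below. Then $\Theta_sf+2L\Theta\le-2\Theta$, $|\Theta_s|\le(k+1)\Theta$ and $\Theta_{ss}\ge be^{-bs}\Theta$. The last integrand in \eqref{E} is at most $\Theta$ times
\[
C\,w\,r\,R^{p-2}|\n w|\le c_pR^{p-2}|\n w|^2+C_1r^pw^2,
\]
with $C_1$ independent of $b$. In the first case of \eqref{alt} this is Cauchy's inequality. In the second case the left-hand side is at most $CwrR^{p-1}\le\frac{c_p}4R^p+Cr^pw^p$, and $w^p\le M^{p-2}w^2$.

Choose $b=2C_1$ and $s_1=b^{-1}\log2$, so that $be^{-bu}\ge C_1$ outside $K_{s_1}$. Fix $\eps>0$ with $C_1\eps^p\le\frac12$ and let $F_t=K_{s_1}\cap\{r(\cdot,t)\ge\eps\}$. Since $r$ is bounded on $K_{s_1}$,
\[
\frac d{dt}\int\Theta w^2+c_p\int\Theta R^{p-2}|\n w|^2\le-\frac32\int\Theta w^2+C\int_{F_t}w^2,
\]
where $w$ is extended by zero. By (R1) there is $d>0$, independent of $t$, such that the $d$-neighbourhood of $F_t$ lies in $\Omega\cap\{r\ge\eps/2\}$. Put $\varphi=(1-\operatorname{dist}(\cdot,F_t)/d)^+$. The Poincar\'e inequality on a set of measure at most $\tau_0$ gives
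\[
\int_{F_t}w^2\le C\tau_0^{2/N}\int|\n(\varphi w)|^2\le C\tau_0^{2/N}\int\Theta\big(R^{p-2}|\n w|^2+w^2\big).
\]
For small $\tau_0$ we get $\frac d{dt}\int\Theta w^2\le-\int\Theta w^2$. As $\Theta$ lies between two positive constants, \eqref{decay} follows on letting $\sigma\to0$.
\end{proof}

\section{Properties of the monotonicity regions}\label{Scrit}

The following result needs neither symmetry of $\Omega$ nor a sign condition on $f$.

\begin{theorem}\label{Tcrit}
Let $1<p<2$, let $\Omega\subset\R^N$ be any open set and $I$ any open interval. Let $u$ solve \eqref{P}, under $(H_2)$ and $(H_3)$. If $u_y\ge0$ in $\Sigma_\lambda\times I$, then
\[
u_y>0\quad\text{in}\quad\mathcal G=\{(x,t)\in\Sigma_\lambda\times I:u(x,t)>0\}.
\]
\end{theorem}

\begin{proof}
After a translation, $\lambda=0$.

\begin{center}\emph{Claim 1:} At every point of $\mathcal G$ where $u_y=0$ we have $\n u=0$.\end{center}

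Fix $t$ and let $F=\{x\in\Sigma_0:u>0,\ u_y=0,\ \n u\ne0\}$. By (R4), $F$ is open. So $u(\cdot,t)$ is locally independent of $y$ in $F$, and both $u$ and $\n u$ are constant on vertical segments contained in $F$. Suppose that $x_0\in F$, and take the maximal downward segment in $F$ starting at $x_0$. It lies in the compact set $K_{u(x_0,t)}$, so it has a lower endpoint in $\Sigma_0$. By continuity this endpoint belongs to $F$, contradicting maximality.

\begin{center}\emph{Claim 2:} Every point of $\mathcal G$ has a neighbourhood in which $|\n u|\le Cu_y$.\end{center}

Let $(\bar x,\bar t)\in\mathcal G$ and $\bar s=u(\bar x,\bar t)/3$. Choose $\theta,\varrho>0$ with $[\bar t-2\theta,\bar t+\theta]\subset I$ and $K_{\bar s}\subset\cB_\varrho$. Define
\[
Z_i=x_iu_y-yu_{x_i}\quad(1\le i\le N-1),\qquad Z=\max_i|Z_i|.
\]
For a parameter $k\ge\varrho$ and $j\ge0$ set
\[
k_j=k(2-2^{-j}),\qquad s_j=\bar s(2-2^{-j}),\qquad t_j=\bar t-\theta(1+2^{-j}),
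\]
\[
Q_j=\{(x,t):x\in\Omega,\ y\le0,\ u\ge s_j,\ t_j\le t\le\bar t+\theta\},\qquad W_j=(Z-k_ju_y)^+.
\]
The sets $Q_j$ are compact. Denoting their time slices by $Q_j(t)$, put
\[
X_j=\sup_t\int_{Q_j(t)}W_j^2\,dx,\qquad Y_j=\iint_{Q_j}W_j^2\le3\theta X_j.
\]
Both sequences are nonincreasing. All constants below are independent of $j$ and $k$.

On $Q_0\cap\{y=0\}$ we have $Z\le\varrho u_y$. Together with Claim 1, this shows that $Z=0$ wherever $u_y=0$ in $Q_0$. Thus $W_0$ decreases pointwise to $0$ on $Q_0$ as $k\to\infty$. By Dini's theorem,
\begin{equation}\label{X0}
X_0\to0\quad\text{as }k\to\infty.
\end{equation}
In particular we may assume $X_0\le1$.

\emph{Energy estimate.} Fix $i$, a sign and $\sigma>0$, and let
\[
z=\pm Z_i-k_{j+1}u_y-\sigma e^{Lt},\qquad w=z^+\le W_j.
\]
The function $\pm Z_i-k_{j+1}u_y$ is the derivative of $u$ along a rotation about $\{x_i=\pm k_{j+1},\,y=0\}$. By \eqref{lin}, in $O=(\Sigma_0\times I)\cap\{\n u\ne0\}$ we have $z_t=\dv J+h$, with $J=\mathbf A\n z$ and $h\le Lz$ in $\{z>0\}$. Moreover $z<0$ at the points of $Q_j$ where $y=0$ or $\n u=0$. Hence $Q_j\cap\{z\ge0\}$ is a compact subset of $O$.

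Take a smooth $\psi(t,s)$ with values in $[0,1]$, supported in $\{t\ge t_j,\,s\ge s_j\}$ and equal to $1$ in $\{t\ge t_{j+1},\,s\ge s_{j+1}\}$, with $|D\psi|^2+|D^2\psi|\le C4^j$. We apply \eqref{E} with $\Theta=\psi^2$. In $\{w>0\}$,
\[
J\cdot\n w\ge(p-1)r^{p-2}|\n w|^2,\qquad |J|\le r^{p-2}|\n w|.
\]
So the last term of \eqref{E} is at most
\[
8\int\psi|\psi_s|\,w\,r^{p-1}|\n w|\le(p-1)\int\psi^2r^{p-2}|\n w|^2+C\int\psi_s^2r^pw^2.
\]
The cut-off depends on $x$ only through $u$, so it does not feel the singularity of the weight: on $Q_0$ we have $r^{p-2}|\n\psi(t,u)|^2=\psi_s^2r^p\le C4^j$. Therefore $g=\psi(t,u)w$, extended by zero outside $O$, satisfies
\begin{equation}\label{cacc}
\sup_t\int g^2+\iint\big(r^{p-2}|\n g|^2+r^pg^2\big)\le C4^jY_j,
\end{equation}
where $t$ ranges over $[t_j,\bar t+\theta]$. Letting $\sigma\to0$ and summing over $i$ and the signs, we find
\begin{equation}\label{rec1}
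X_{j+1}\le C4^jY_j.
\end{equation}

\emph{Splitting of the support.} In $\{g\ne0\}$ we have $Z>k_{j+1}u_y\ge\varrho u_y$. Consequently
\[
W_j\ge\Big(1-\frac{k_j}{k_{j+1}}\Big)Z\ge2^{-j-2}Z,\qquad |yu_{x_l}|\le Z+\varrho u_y\le2Z\quad(l<N),\qquad |y|u_y\le Z.
\]
It follows that
\begin{equation}\label{split}
|y|\,r\le C2^jW_j\quad\text{in }\{g\ne0\}.
\end{equation}
Suppose that $X_j>0$ and let $\eps=X_j^{1/5}$. At each time, split $\{g\ne0\}$ into the part $B$ where $r\le\eps$ and the remaining part $A$. By \eqref{split}, at each point of $A$ either $|y|\le\eps$ or $W_j\ge c2^{-j}\eps^2$. Chebyshev's inequality gives
\[
|A|\le C\eps+C4^j\eps^{-4}X_j\le C4^jX_j^{1/5}.
\]
Put $\beta=\frac15\min\{2-p,\frac{p-1}N\}$. Lemma \ref{Lpoin}, with $R=r$, and \eqref{cacc} give $\iint g^2\le C8^jX_j^\beta Y_j$. Letting $\sigma\to0$ and summing as before, we obtain $Y_{j+1}\le C8^jX_j^{1+\beta}$. This is trivially true if $X_j=0$. By \eqref{rec1},
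\[
X_{j+2}\le C\,32^jX_j^{1+\beta}.
\]
By \eqref{X0} and (R5), we can fix $k$ so large that $X_{2j}\to0$. Then $Z\le2ku_y$ in the interior of $\bigcap_jQ_j$, which contains $(\bar x,\bar t)$. There $|yu_{x_i}|\le(2k+\varrho)u_y$ for all $i<N$. Since $y<0$ at $\bar x$, Claim 2 follows.

\begin{center}\emph{Claim 3:} $\n\big(\ba(\n u)\big)\in L^2_{loc}(\Omega\times I)$.\end{center}

By (R2), applied at almost every time, it suffices to show that $u_t\in L^2_{loc}$. We recall the standard argument. Fix $t_*\in I$ and $0\le\zeta\in C_c^\infty(\Omega\times I)$ supported in $\{t>t_*\}$. Let $u^\eta$ solve $\eta\,\partial_tu^\eta=u-u^\eta$, with $u^\eta=u$ at $t=t_*$. Then $0\le u^\eta\le M$, $\n u^\eta$ is locally bounded uniformly in $\eta$, and $u^\eta\to u$ as $\eta\to0$. The function $g=\partial_tu^\eta$ satisfies $\eta|g|\le M$ and $\eta g_t=\dv\ba(\n u)+f-g$. Lemma \ref{Lchain}, with $\Theta=\zeta^2$ and $\Phi=g^2$, gives
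\[
\iint\zeta^2g^2=\iint\big(\eta\zeta\zeta_tg^2+\zeta^2fg-\ba(\n u)\cdot\n(\zeta^2g)\big).
\]
By the monotonicity of $\ba$, we have $\ba(\n u)\cdot\n g\ge\ba(\n u^\eta)\cdot\n g=\frac1p\partial_t|\n u^\eta|^p$. An integration by parts in time yields $\|\zeta g\|_2^2\le C\|\zeta g\|_2+C$, uniformly in $\eta$. This proves Claim 3.

\medskip
We can now conclude. Let $v=u_y$, $m=p-1\in(0,1)$ and $\mathbf V=\ba(\n u)$. We work in a small cylinder about a point of $\mathcal G$, where $v\le r\le Cv$ by Claim 2. There $\mathbf V$ takes values in the convex cone $\{|\xi|\le C\xi_N\}$, and $v^m=|\mathbf V|^{1-m}\mathbf V_N^m$. The function $|\xi|^{1-m}\xi_N^m$ is $1$-homogeneous and smooth on the cone away from the vertex, hence Lipschitz on the cone. By Claim 3, $\n v^m\in L^2_{loc}$.

Both $\n v^m$ and $\partial_y\mathbf V$ vanish a.e. in $\{v=0\}=\{\mathbf V=0\}$, while $\partial_y\mathbf V=\mathbf A\n v$ in $\{v>0\}$. Hence $\partial_y\mathbf V=\mathbf B\n v^m$ a.e., where
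\[
\mathbf B=m^{-1}v^{2-p}\mathbf A\ \text{ in }\{v>0\},\qquad \mathbf B=\mathrm{Id}\ \text{ in }\{v=0\}.
\]
This matrix is bounded and uniformly elliptic, because $v$ and $r$ are comparable. Differentiating the equation with respect to $y$, we get $v_t\ge\dv(\mathbf B\n v^m)-Lv$ in the whole cylinder. So (R3) applies to $e^{Lt}v$, with the matrix $e^{(1-m)Lt}\mathbf B$.

It follows that for each $t$ the set $\{x\in\Sigma_0:u>0,\ u_y=0\}$ is open. The vertical segment argument of Claim 1 shows that it is empty.
\end{proof}

\section{Localizing the failure of comparison}\label{Sloc}

Let $u$ be a global or ancient solution, and let $t_n\in I$ with $|t_n|\to\infty$. By (R1) and $(H_3)$, a subsequence of $u(\cdot,t_n+\cdot)$ converges to a function $U$, uniformly in $\Omega\times[-T,T]$ for every $T$. The gradients converge locally uniformly.

By $(H_2)$ and a diagonal argument, we may also assume that $f(t_n+\cdot,s)\to\tilde f(\cdot,s)$ weakly$^*$ in $L^\infty(\R)$ for every $s$. After a change on a null set of times, $\tilde f$ inherits $(H_2)$ and each of the conditions $f(t,0)\ge0$, $f\ge f_0$ and $(H_4)$ that $f$ satisfies. Approximating $U$ uniformly by step functions, we see that
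\[
U_t-\Delta_pU=\tilde f(t,U)\quad\text{in }\Omega\times\R.
\]
Also $U$ satisfies $(H_3)$. We denote by $\cE$ the set of all such limits. It is invariant under time translations, and the profiles of a global solution are the functions $U(\cdot,0)$, $U\in\cE$.

Under the assumptions of Theorem \ref{Tbdd} or Theorem \ref{Tspace},
\begin{equation}\label{dich}
\text{each time slice of $u$ or of $U\in\cE$ is positive or identically zero.}
\end{equation}
In case b) this is clear. If $f(t,0)\ge0$, then $e^{Lt}u$ and $e^{Lt}U$ are supersolutions of the first equation in (R3), with $b=e^{(2-p)Lt}$, and \eqref{dich} follows.

Under the assumptions of Theorem \ref{Tdeg} all slices are positive. To see this, let $0\le\zeta\in C_c^\infty(\Omega)$ and compare with $\underline u=\eps(t-t_1)\zeta(x)$. For small $\eps$ this function satisfies $\underline u_t-\Delta_p\underline u\le f_0$ for $t_1\le t\le t_1+1$.

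For the rest of this section $\Omega$ is bounded. Let $\ell=\inf_\Omega y$ and
\[
\Lambda=\big\{\lambda\in[\ell,0]:\ U\le U_\mu\text{ in }\Sigma_\mu\times\R\text{ for all }\mu\le\lambda\text{ and all }U\in\cE\big\}.
\]
This is a closed interval containing $\ell$. If $\lambda\in\Lambda$, then $U_y\ge0$ in $\Sigma_\lambda\times\R$ for all $U\in\cE$.

\begin{lemma}\label{Lcontact}
Let $\lambda\in\Lambda$, $\lambda<0$, $U\in\cE$, and put $\mathcal C_t=\{x\in\Sigma_\lambda:U(x,t)=U_\lambda(x,t)\}$.
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{Tbdd}, $\n U(\cdot,0)=\n U_\lambda(\cdot,0)=0$ in $\mathcal C_0$.
\item[(ii)] Under the assumptions of Theorem \ref{Tdeg}, $|\mathcal C_0|=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $U(\cdot,0)\equiv0$ there is nothing to prove. Otherwise $U(\cdot,0)>0$, and $U_y(\cdot,0)>0$ in $\Sigma_\lambda$ by Theorem \ref{Tcrit}. The gradients of $U$ and $U_\lambda$ agree on $\mathcal C_0$, since $U\le U_\lambda$. By (R4), $\mathcal C_0$ is open, and it is also closed in $\Sigma_\lambda$.

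Suppose that $(x',y)\in\mathcal C_0$, and let $\{x'\}\times(-l,l)$ be the corresponding section of $\Omega$. Then $\{x'\}\times(-l,\lambda)\subset\mathcal C_0$. Letting $y\to-l$ and using $(H_3)$, we find $U(x',2\lambda+l,0)=0$. This is impossible, since $|2\lambda+l|<l$. So $\mathcal C_0$ is empty.

(ii) We adapt the flux argument of \cite[Section 3]{FMRS}, with a logarithmic test function. Fix $\lambda'<\lambda$ and $t_1<t_2$. Let $\zeta=\zeta(y)$ be smooth and nonincreasing, positive for $y<\lambda'$ and zero for $y\ge\lambda'$. Set
\[
z=e^{Lt}(U_\lambda-U)\ge0,\qquad J=e^{Lt}\big(\ba(\n U_\lambda)-\ba(\n U)\big),\qquad \rho=(|\n U|+|\n U_\lambda|)^{p-2}.
\]
Then $z_t=\dv J+h$, with $h\ge0$, $J\cdot\n z\ge c_p\rho|\n z|^2$ and $|J|\le C_p\rho|\n z|$.

If $x\in\overline\Omega$ and $y<\lambda$, then $x^\lambda\in\Omega$. Otherwise $(H_1)$ would place the segment $\{x'\}\times[\,|2\lambda-y|,|y|\,]$ in $\partial\Omega$. Hence $U_\lambda$ has a positive lower bound for $y\le\lambda'$ and $t_1\le t\le t_2$. By $(H_3)$, for all large $n$ the set $\{z\le1/n,\ y\le\lambda',\ t_1\le t\le t_2\}$ lies in a fixed compact subset of $\Sigma_\lambda\times\R$.

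Let $b_n=\arccos(e^{-n})$ and
\[
\Phi(z)=-\frac1n\log\cos\big(b_n(1-nz)^+\big),\qquad z\ge0,
\]
extended affinely to $z<0$ as a $C^1$ function. Then $\Phi(0)=1$ and $\Phi=0$ in $[1/n,\infty)$. In $(0,\infty)$ we have $\Phi'\le0$ and $\Phi''\ge n(\Phi')^2$. We apply \eqref{chain} to $U$, with $\Theta=\zeta^2(1+\alpha(M-s))$ and $\alpha\in\{0,1\}$.

Two terms have a sign: $\Theta\Phi'h\le0$, and $\alpha\Phi\,\ba(\n U)\cdot\n\zeta^2\le0$ because $U_y\ge0$. The other terms containing gradients add up to
\[
\alpha\zeta^2\Phi'\,\ba(\n U)\cdot\n z-J\cdot\n(\Theta\Phi')\le C\rho\,\zeta|\Phi'||\n z|-c_pn\,\rho\,\zeta^2(\Phi')^2|\n z|^2\le\frac Cn.
\]
Letting $n\to\infty$, we obtain
\[
\Big[\int_{\mathcal C_t}\zeta^2\big(1+\alpha(M-U)\big)dx\Big]_{t_1}^{t_2}\le-\alpha f_0\int_{t_1}^{t_2}\nu(t)\,dt,\qquad \nu(t)=\int_{\mathcal C_t}\zeta^2dx.
\]
The case $\alpha=0$ shows that $\nu$ is nonincreasing. The case $\alpha=1$, $t_2=0$ then gives
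\[
f_0|t_1|\,\nu(0)\le(1+M)\int_\Omega\zeta^2\qquad\text{for all }t_1<0.
\]
So $\nu(0)=0$. Since $\lambda'<\lambda$ was arbitrary, $|\mathcal C_0|=0$.
\end{proof}

The next statement plays the role of \cite[Proposition 4.1]{FMRS}, with translations in time in place of translations along the boundary. Take $\tau_0,\eps_0$ from Theorem \ref{Tcomp}, with $V=|\Omega|$, if $p<2$, and take $\tau_0$ from Proposition \ref{Pdeg} if $p>2$. At time $t$, put
\[
A_{\lambda,t}=
\begin{cases}
\{x\in\Sigma_\lambda:u>u_\lambda,\ |\n u|+|\n u_\lambda|>\eps_0\}&\text{if }p<2,\\
\{x\in\Sigma_\lambda:u>u_\lambda\}&\text{if }p>2.
\end{cases}
\]

\begin{proposition}\label{Ploc}
Under the assumptions of Theorem \ref{Tbdd} or Theorem \ref{Tdeg}, let $\bar\lambda\in\Lambda$, $\bar\lambda<0$. Then there is $\delta\in(0,\min\{1,|\bar\lambda|\})$ such that $|A_{\lambda,t}|\le\tau_0$ whenever $\bar\lambda\le\lambda\le\bar\lambda+\delta$, $t\in I$ and $|t|\ge1/\delta$.
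\end{proposition}

\begin{proof}
Otherwise there are $\lambda_n\to\bar\lambda$ and $|t_n|\to\infty$ with $|A_{\lambda_n,t_n}|>\tau_0$. We may assume that $u(\cdot,t_n+\cdot)\to U\in\cE$. Let $A$ be the set of points of $\Sigma_{\bar\lambda}$ that belong to infinitely many $A_{\lambda_n,t_n}$. Since $|\Omega|<\infty$ and $\{y=\bar\lambda\}$ is a null set, $|A|\ge\tau_0$.

On $A\times\{0\}$ we have $U\ge U_{\bar\lambda}$, hence $U=U_{\bar\lambda}$. If $p<2$, we also have $|\n U|+|\n U_{\bar\lambda}|\ge\eps_0$ there. In both cases this contradicts Lemma \ref{Lcontact}.
\end{proof}

\section{Proof of Theorem \ref{Tbdd} and Theorem \ref{Tdeg}}\label{Sbdd}

Let $\bar\lambda\in\Lambda$ with $\bar\lambda<0$. Take $\delta$ from Proposition \ref{Ploc} and let $\lambda\in[\bar\lambda,\bar\lambda+\delta]$. By $(H_1)$ and $(H_3)$, $u_\lambda$ is a solution in $\Sigma_\lambda\times I$ and $u\le u_\lambda$ on $\partial\Sigma_\lambda$. Theorem \ref{Tcomp}, or Proposition \ref{Pdeg}, gives
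\[
\int_{\Sigma_\lambda}[(u-u_\lambda)^+]^2(x,t_2)\,dx\le CM^2|\Omega|\,e^{-(t_2-t_1)}\qquad\text{if }[t_1,t_2]\subset I\cap\{|t|\ge1/\delta\}.
\]
If $u$ is global, the left-hand side tends to $0$ as $t_2\to\infty$. If $u$ is ancient, we let $t_1\to-\infty$ and find $u\le u_\lambda$ in $\Sigma_\lambda$ for $t\le-1/\delta$, and then for all $t<0$ by \eqref{sup}. In both cases $U\le U_\lambda$ in $\Sigma_\lambda\times\R$ for all $U\in\cE$. Thus $\bar\lambda+\delta\in\Lambda$.

Since $\Lambda$ is a closed interval containing $\ell$, it equals $[\ell,0]$. The argument above therefore applies to every $\bar\lambda\in[\ell,0)$. It shows that each profile satisfies $\phi\le\phi_\lambda$ in $\Sigma_\lambda$ for $\lambda<0$, and by continuity also for $\lambda=0$. Repeating the proof for $u(x',-y,t)$, we conclude that $\phi$ is even in $y$ and nondecreasing for $y<0$.

Positivity in Theorem \ref{Tdeg} was shown in Section \ref{Sloc}. The last assertion of Theorem \ref{Tbdd} follows from \eqref{dich} and Theorem \ref{Tcrit}, applied to $U\in\cE$ in the global case and to $u$ in the ancient case.

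In a ball these conclusions hold in every direction, so all profiles are radial. For a global solution, every sequence $u(\cdot,t_n)$ with $t_n\to\infty$ has a subsequence converging uniformly to a profile. This proves Corollary \ref{Cball} and its counterpart for $p>2$. \qed

\section{Proof of Theorem \ref{Tspace}}\label{Sspace}

If $\|u(\cdot,t_1)\|_\infty\le s_0$ for some $t_1$, then $u\le s_0e^{-\gamma(t-t_1)}$ for $t\ge t_1$, by $(H_4)$ and \eqref{sup}. So either all profiles vanish, and there is nothing to prove, or $\|u(\cdot,t)\|_\infty>s_0$ for all large $|t|$. We assume the latter.

Fix $\varrho$ with $K_{s_0/2}\subset\cB_\varrho$. By \eqref{dich} every $U\in\cE$ is positive, and each $U(\cdot,t)$ attains its maximum in $\cB_\varrho$. Put
\[
d_\mu(t)=\sup_{\Sigma_\mu}(u-u_\mu)^+(\cdot,t),\qquad d(\lambda,t)=\sup_{\mu\le\lambda}d_\mu(t),\qquad \vartheta=e^{-\gamma/2}.
\]

\begin{lemma}\label{Lspace}
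There is $\tau_1>0$ with the following property. Let $\mu\in\R$ and $[t,t+1]\subset I\cap\{|t|\ge1\}$. If $|\{x\in\Sigma_\mu\cap\cB_\varrho:u>u_\mu\}|\le\tau_1$ at all times in $[t,t+1]$, then $d_\mu(t+1)\le\vartheta\,d_\mu(t)$.
\end{lemma}

\begin{proof}
Call the time interval $[0,1]$ and let $d=d_\mu(0)$. By \eqref{sup} we may assume $d>0$, and $z=e^{\gamma t}(u-u_\mu)\le Cd$ in $\Sigma_\mu\times[0,1]$. We have $z_t=\dv J+h$, where
\[
J=e^{\gamma t}\big(\ba(\n u)-\ba(\n u_\mu)\big),\qquad h=e^{\gamma t}\big(f(t,u)-f(t,u_\mu)\big)+\gamma z.
\]
By (R1), $\n u$ is bounded uniformly in $\R^N$. Since $p<2$, it follows that $J\cdot\n z\ge c|\n z|^2$. In $\{z>0\}$ we have $h\le Cd$, and by $(H_4)$ we have $h\le0$ there outside $\cB_\varrho$.

Let $k_j=d+d(e^{\gamma/2}-1)(1-2^{-j})$ and $g_j=(z-k_j)^+$. Let $a_j\le\tau_1$ be the measure of the part of $(\Sigma_\mu\cap\cB_\varrho)\times(0,1)$ where $z>k_j$. The function $g_j$ has compact support in $\Sigma_\mu\times[0,1]$ and vanishes at $t=0$. With $q=2+4/N$, the parabolic Sobolev inequality and Lemma \ref{Lchain} give
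\[
\|g_j\|_q^2\le C\Big(\sup_t\int g_j^2+\iint|\n g_j|^2\Big)\le Cd\,\|g_j\|_q\,a_j^{1-1/q}.
\]
Since $\|g_j\|_q\ge(k_{j+1}-k_j)a_{j+1}^{1/q}$, we obtain $a_{j+1}\le C2^{jq}a_j^{q-1}$, with $C$ independent of $d$, $\mu$ and the time interval. If $\tau_1$ is small, (R5) gives $a_j\to0$, and hence $\|g_j\|_q\to0$. Thus $z\le e^{\gamma/2}d$, which at time $1$ is the assertion.
\end{proof}

Define $\Lambda$ as in Section \ref{Sloc}, with $\lambda$ now ranging over $\R$. For $\mu\le-\varrho$ the hypothesis of Lemma \ref{Lspace} always holds. Iterating the lemma and using \eqref{sup}, we get $d_\mu(t)\to0$ in the global case and $d_\mu\equiv0$ in the ancient case. So $-\varrho\in\Lambda$.

If $\lambda\in\Lambda$ and $U\in\cE$, then $U_y>0$ in $\Sigma_\lambda\times\R$ by Theorem \ref{Tcrit}. Thus $\Sigma_\lambda$ contains no maximum point of $U(\cdot,0)$, and $\lambda\le\varrho$. Let $\lambda^-=\max\Lambda$, and define $\lambda^+$ in the same way by moving the planes down from $y=+\infty$. For all $U\in\cE$,
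\begin{equation}\label{signs}
U_y>0\ \text{ for }y<\lambda^-,\qquad U_y<0\ \text{ for }y>\lambda^+.
\end{equation}
In particular $\lambda^-\le\lambda^+$.

As in \cite{P1}, we first find one symmetric limit and then show that the two planes coincide. For the second step we replace the subsolution argument of \cite{P1} by an iteration in which the plane retreats by a summable amount.

\begin{center}\emph{Claim 1:} For some $U\in\cE$, $U(\cdot,0)$ is symmetric about $\{y=\lambda^-\}$. The same holds for $\lambda^+$, possibly with another $U$.\end{center}

Suppose not. By \eqref{signs} and (R4), $U(\cdot,0)<U_{\lambda^-}(\cdot,0)$ in $\Sigma_{\lambda^-}$ for every $U\in\cE$. The proof of Proposition \ref{Ploc}, carried out in $\cB_\varrho$, gives $\delta>0$ such that
\[
|\{x\in\Sigma_\mu\cap\cB_\varrho:u>u_\mu\}|\le\tau_1\qquad\text{for }\lambda^-\le\mu\le\lambda^-+\delta,\quad|t|\ge1/\delta.
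\]
Lemma \ref{Lspace} then yields $\lambda^-+\delta\in\Lambda$, a contradiction. The proof for $\lambda^+$ is the same.

\medskip
Now fix $\delta\in(0,1)$ with $|\cB_\varrho\cap\{|y-\lambda^-|\le2\delta\}|\le\tau_1$. By \eqref{signs} and the compactness of the translates of $u$, there are $c_0>0$ and $T\ge1$ such that
\[
u_y\ge c_0\quad\text{in }K\times I_T,\qquad K=\overline{\cB_{\varrho+1}}\cap\{y\le\lambda^--\delta\},\quad I_T=I\cap\{|t|\ge T\}.
\]
Put $C_0=e^L/(2c_0)$.

\begin{center}\emph{Claim 2:} If $\lambda\le\lambda^-+\delta$, $[t,t+1]\subset I_T$ and $\eta:=C_0\,d(\lambda,t)\le\delta/2$, then $d(\lambda-\eta,t+1)\le\vartheta\,d(\lambda,t)$.\end{center}

Let $\mu\le\lambda-\eta$ and $t'\in[t,t+1]$. Take $x\in\Sigma_\mu\cap\cB_\varrho$ with $y\le\lambda^--2\delta$. The segment from $x$ to $\tilde x=(x',y+2\eta)$ lies in $K$. If $x^\mu$ belongs to this segment, then $u(x,t')\le u(x^\mu,t')$. Otherwise $\tilde x\in\Sigma_{\mu+\eta}$ and $\tilde x^{\mu+\eta}=x^\mu$. By \eqref{sup} we then have
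\[
u(x,t')\le u(\tilde x,t')-2c_0\eta\le u(x^\mu,t')+e^Ld(\lambda,t)-2c_0\eta=u(x^\mu,t').
\]
Hence the set $\{x\in\Sigma_\mu\cap\cB_\varrho:u>u_\mu\}$ lies in $\{|y-\lambda^-|\le2\delta\}$ throughout $[t,t+1]$. Lemma \ref{Lspace} gives $d_\mu(t+1)\le\vartheta\,d_\mu(t)\le\vartheta\,d(\lambda,t)$, and Claim 2 follows.

\medskip
The function $d(\cdot,t)$ is nondecreasing. Iterating Claim 2, we find, with $C_1=C_0/(1-\vartheta)$,
\begin{equation}\label{drift}
d\big(\lambda-C_1d(\lambda,t),\,t+j\big)\le\vartheta^j\,d(\lambda,t)
\end{equation}
whenever $\lambda\le\lambda^-+\delta$, $C_0\,d(\lambda,t)\le\delta/2$ and $[t,t+j]\subset I_T$.

By Claim 1 and \eqref{signs}, there are $t_n\in I$ with $|t_n|\to\infty$ such that $u(\cdot,t_n)$ converges uniformly to a function $\phi$ that is symmetric about $\{y=\lambda^+\}$ and decreasing in $y$ above this plane. Such a function satisfies $\phi\le\phi_\mu$ in $\Sigma_\mu$ for all $\mu\le\lambda^+$. Therefore $d(\lambda^+,t_n)\to0$.

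We apply \eqref{drift} with $\lambda=\min\{\lambda^+,\lambda^-+\delta\}$ and $t=t_n$. Let $\lambda'<\lambda$, and take $n$ so large that also $C_1d(\lambda,t_n)<\lambda-\lambda'$.
\begin{itemize}
\item If $u$ is global, we fix $n$ and let $j\to\infty$. With \eqref{sup} this gives $d(\lambda',t)\to0$ as $t\to\infty$.
\item If $u$ is ancient, \eqref{drift} and \eqref{sup} give $d(\lambda',t)\le e^Ld(\lambda,t_n)$ for $t_n\le t\le-T$. Letting $n\to\infty$ and using \eqref{sup} again, we get $d(\lambda',t)=0$ for all $t<0$.
\end{itemize}
In both cases $\lambda\in\Lambda$, so $\lambda\le\lambda^-$. This forces $\lambda^+=\lambda^-$.

We have also shown that every profile satisfies $\phi\le\phi_\mu$ in $\Sigma_\mu$ for all $\mu\le\lambda^-$. The same argument applies from above. Hence all profiles are symmetric about $\{y=\lambda^-\}$ and monotone on either side of it.

The direction was arbitrary, so each unit vector $e$ is normal to a hyperplane $H_e$ with these properties. Fix $U\in\cE$ and a maximum point $\xi$ of $U(\cdot,0)$. By \eqref{signs}, $\xi\in H_e$ for every $e$. Thus all profiles are radially symmetric about $\xi$ and radially nonincreasing. The last assertion of the theorem follows from \eqref{dich} and Theorem \ref{Tcrit}. \qed

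\end{document}
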